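\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\morph}{\operatorname{Mor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the rapid decay criterion\\[4pt] for bicrossed products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
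\end{center}

\begin{abstract}
\noindent We give a short proof of the theorems of Fima and Wang which characterize rapid decay and polynomial growth for the dual of the bicrossed product of a discrete group and a compact group. Both follow from one comparison of filtrations.
\end{abstract}

\section{Introduction}

A discrete group with a length function has property $(RD)$ when the operator norm and the $l^2$-norm of a function supported in a ball differ at most by a factor polynomial in the radius. The property was found for free groups by Haagerup \cite{Ha78}, and its general theory is due to Jolissaint \cite{Jo90}. Vergnioux \cite{Ve07} extended it, together with polynomial growth, to the duals of Woronowicz's compact quantum groups \cite{Wo98}.

Many compact quantum groups come from the bicrossed product construction \cite{Ka68,VV03}. In the form given by Fima, Mukherjee and Patri \cite{FMP17}, it starts from a discrete group $\Gamma$ and a compact group $G$ acting on each other, and turns $\Gamma\ltimes C(G)$ into a compact quantum group $\GG$. Fima and Wang \cite{FW21} determined when $\widehat{\GG}$ has $(RD)$, in terms of matched pairs of length functions (Definition \ref{DefMatched}). The purpose of this note is to give a simpler proof of their theorem.

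\begin{theoremA}[Fima--Wang]
For the bicrossed product $\GG$ of a matched pair $(\Gamma,G)$, with $\Gamma$ discrete and $G$ compact, these two conditions are equivalent.
\begin{enumerate}
\item Property $(RD)$ holds for $\widehat{\GG}$.
\item Property $(RD)$ holds for $(\Gamma,l_\Gamma)$ and $(\widehat{G},l_G)$, for some matched pair of length functions $(l_\Gamma,l_G)$.
\end{enumerate}
\end{theoremA}

Their second theorem is obtained along the way.

\begin{theoremB}[Fima--Wang]
In the same setting, these two conditions are equivalent.
\begin{enumerate}
\item The growth of $\widehat{\GG}$ is polynomial.
\item The growth of $(\Gamma,l_\Gamma)$ and of $(\widehat{G},l_G)$ is polynomial, for some matched pair of length functions $(l_\Gamma,l_G)$.
\end{enumerate}
\end{theoremB}

The proof in \cite{FW21} goes through harmonic analysis on the stabilizers $G_\gamma\subset G$ of the points of $\Gamma$. The irreducible representations of $\GG$, their conjugates and their fusion rules are found by character computations. Fourier transforms are then lifted from $G_\gamma$ to $G$ by decomposing induced representations, and polynomial bounds are established for the indices $[G:G_\gamma]$ and for the growth of each $\widehat{G}_\gamma$. A second treatment is in Wang's thesis \cite[Chapter I]{Wa20}, whose results we quote from the summary in \cite[Section 2.2]{Wa22}. It includes a simpler form of the fusion rules.

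Our proof makes no estimate on any stabilizer. A length function $l$ on $\irr(\GG)$ filters the $*$-algebra of matrix coefficients by subspaces $\V_k(l)$. Each matrix entry of an irreducible representation has the form $u_rF$, with $r\in\Gamma$ and $F\in C(G)$, and the unitary $u_r$ has degree $l_\Gamma(r)$ in the filtration. The identity $F=u_r^*(u_rF)$ therefore bounds the degree of $F$. This yields
$$\V_k(\widetilde{l})\subset\bigoplus_{l_\Gamma(r)\leq k}u_r\V_k(l_G)\subset\V_{2k}(l),$$
where $\widetilde{l}$ is the modified length function of \cite{FW21}. Theorem B follows by taking dimensions, and Theorem A by the triangle inequality. Stabilizers occur only because matched pairs of length functions are defined through them. A single reciprocity lemma translates that definition and replaces all the character computations.

Several ideas are borrowed. The representations $\gamma(x)$ and the conclusions of Proposition \ref{PropIrr} and of Proposition \ref{PropLength}(2),(3) come from \cite{FW21}; the factorization (\ref{EqDef}) and the form of the fusion rules are Wang's. We reprove all of these. The reciprocity lemma is an instance of Mackey's imprimitivity argument \cite{Ma49}; see \cite{KMM02,Wi04,YLZZ25} for related results on Hopf algebra extensions with $G$ finite. The first inclusion above is a quantum analogue of a length estimate of Garncarek for group extensions \cite[Section 4]{Ga13}, and it takes the place of \cite[Lemmas 5.2 and 5.3]{FW21}. The final majorization by a convolution on $\Gamma$ goes back to \cite[Lemma 2.1.2]{Jo90} and is also used in \cite{FW21}.

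Section 2 lists what we take as known, namely Peter--Weyl theory and the construction of $\GG$. Section 3 contains the reciprocity lemma and Section 4 the comparison of filtrations. Theorems A and B are deduced in Section 5.

\section{Preliminaries}

\subsection{Notations}

Let $\HH$ be a compact quantum group of Kac type, with reduced C*-algebra $C(\HH)$ and Haar state $h$, and put $\Vert a\Vert_2=h(a^*a)^{1/2}$. A representation is a unitary $U\in\B(H)\ot C(\HH)$, with $H$ finite dimensional, such that $(\id\ot\Delta)(U)=U_{12}U_{13}$. Its coefficients are the linear combinations of its entries $U_{ij}$ in an orthonormal basis. The conjugate is $\overline{U}=(U_{ij}^*)$, the tensor product is $U\ot V=U_{13}V_{23}$, and $\varepsilon$ is the trivial representation. An irreducible representation and its class in $\irr(\HH)$ are denoted by the same letter. Every representation is a direct sum of irreducible ones, and the elements $\dim(x)^{1/2}x_{ij}$, for $x\in\irr(\HH)$, are orthonormal \cite{Wo98}.

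\subsection{Compact bicrossed products}

A matched pair consists of a countable discrete group $\Gamma$, a second countable compact group $G$, a left action $\alpha$ of $\Gamma$ on $G$ by homeomorphisms and a right action $(r,g)\mapsto r\cdot g$ of $G$ on the set $\Gamma$, subject to
$$\alpha_r(gg')=\alpha_r(g)\alpha_{r\cdot g}(g'),\qquad(st)\cdot g=(s\cdot\alpha_t(g))(t\cdot g),\qquad\alpha_r(1)=1,\qquad1\cdot g=1.$$
The right action is continuous \cite[Proposition 3.2]{FMP17}. Hence its orbits are finite and the indicator function $v_{rs}$ of $\{g:r\cdot g=s\}$ is continuous. Let $G_r$ be the stabilizer of $r$. The second relation gives $(r\cdot g)^{-1}=r^{-1}\cdot\alpha_r(g)$. Together with the first, this shows that $\alpha_r$ restricts to a group isomorphism $G_r\to G_{r^{-1}}$.

Let $C(\GG)=\Gamma\ltimes C(G)$ be the reduced crossed product. It contains the dense $*$-algebra $\mathcal{A}$ spanned by the elements $u_rF$, for $r\in\Gamma$ and $F\in C(G)$, where
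\begin{equation}\label{EqProduct}
(u_sF)(u_tF')=u_{st}(F\circ\alpha_t)F',\qquad(u_sF)^*=u_{s^{-1}}(\overline{F}\circ\alpha_{s^{-1}}).
\end{equation}
Let $E:C(\GG)\to C(G)$ be the canonical faithful conditional expectation. By \cite[Theorem 3.4]{FMP17}, $\GG$ is a compact quantum group of Kac type for the comultiplication $\Delta$ which extends that of $C(G)$ and satisfies $\Delta(u_r)=\sum_su_rv_{rs}\ot u_s$. Its Haar state is $E$ followed by the Haar integral of $G$.

For $a\in C(\GG)$, put $a_r=E(u_r^*a)$ and $\omega_{r,g}(a)=a_r(g)$. If $a\in\mathcal{A}$, then $a=\sum_ru_ra_r$ and $\Vert a\Vert_2^2=\sum_r\Vert a_r\Vert_2^2$. The bounded functionals $\omega_{r,g}$ separate the points of $C(\GG)$, so their tensor products separate those of the minimal tensor product $C(\GG)\ot C(\GG)$. Evaluating on the elements $u_tF$ gives
\begin{equation}\label{EqConv}
(\omega_{r,g}\ot\omega_{s,g'})\circ\Delta=\delta_{r\cdot g,s}\,\omega_{r,gg'}.
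\end{equation}

\section{Representation theory of bicrossed products}

\subsection{Reciprocity}

For $U\in\B(H)\ot C(\GG)$, write $U(r,g)=(\id\ot\omega_{r,g})(U)\in\B(H)$. By (\ref{EqConv}), a unitary $U$ is a representation exactly when
\begin{equation}\label{EqRep}
U(r,g)U(s,g')=\delta_{r\cdot g,s}\,U(r,gg')\qquad(r,s\in\Gamma,\ g,g'\in G).
\end{equation}
In that case $U(r,1)$ is an idempotent, and $g\mapsto U(r,g)$ is a continuous linear representation of $G_r$ on its range. We call it the \emph{fibre} $U_r$ of $U$ at $r$. Note also that $T\in\morph(V,U)$ if and only if $TV(r,g)=U(r,g)T$ for all $r,g$.

For $\gamma\in\Gamma$ and $r\in\gamma\cdot G$, choose $\sigma^\gamma_r\in G$ with $\gamma\cdot\sigma^\gamma_r=r$, taking $\sigma^\gamma_\gamma=1$. The continuous maps
$$\psi^\gamma_r:G\to G_\gamma,\qquad\psi^\gamma_r(g)=\sigma^\gamma_r\,g\,(\sigma^\gamma_{r\cdot g})^{-1},$$
satisfy $\psi^\gamma_r(gg')=\psi^\gamma_r(g)\psi^\gamma_{r\cdot g}(g')$ and restrict to isomorphisms $G_r\to G_\gamma$. (The element $\psi^\gamma_r(g)$ is written $\psi^\gamma_{r,r\cdot g}(g)$ in \cite{FW21}.)

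Let $x\in\irr(G_\gamma)$ act on $H_x$, and let $e_r$ and $e_{r,s}$ be the basis vectors and matrix units of $l^2(\gamma\cdot G)$. The block permutation matrices $\pi(g)=\sum_{r\in\gamma\cdot G}e_{r,r\cdot g}\ot x(\psi^\gamma_r(g))$ define a unitary $\pi$ with entries in $C(G)$. Set
\begin{equation}\label{EqDef}
\gamma(x)=\Big(\sum_{r\in\gamma\cdot G}e_{r,r}\ot1\ot u_r\Big)\pi\in\B(l^2(\gamma\cdot G)\ot H_x)\ot C(\GG).
\end{equation}
This is a product of two unitaries. Moreover $\gamma(x)(r,g)$ equals $e_{r,r\cdot g}\ot x(\psi^\gamma_r(g))$ if $r\in\gamma\cdot G$, and $0$ otherwise, so (\ref{EqRep}) holds. Thus $\gamma(x)$ is a representation of $\GG$. Its fibre at $r\in\gamma\cdot G$ is the irreducible representation $x\circ\psi^\gamma_r$ of $G_r$, and its other fibres are zero.

\begin{lemma}\label{LemRec}
For every representation $U$ of $\GG$ and every $x\in\irr(G_\gamma)$, there is a linear isomorphism $\morph_{\GG}(\gamma(x),U)\simeq\morph_{G_\gamma}(x,U_\gamma)$.
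\end{lemma}

\begin{proof}
Write $X=\gamma(x)$ and drop the superscripts $\gamma$. Given $T\in\morph(X,U)$, put $S\xi=T(e_\gamma\ot\xi)$. Then $U(\gamma,g)S=Sx(g)$ for $g\in G_\gamma$, that is, $S\in\morph(x,U_\gamma)$. Since $X(r,\sigma_r^{-1})=e_{r,\gamma}\ot1$, we recover $T$ from $S$:
$$T(e_r\ot\xi)=U(r,\sigma_r^{-1})S\xi.$$
Conversely, given $S\in\morph(x,U_\gamma)$, define $T$ by this formula, so that $T(e_\gamma\ot\xi)=S\xi$. Both $U(r,g)T$ and $TX(r,g)$ vanish on $e_s\ot\xi$ unless $s=r\cdot g$. If $s=r\cdot g$, then (\ref{EqRep}) gives
\begin{align*}
U(r,g)T(e_s\ot\xi)&=U(r,g\sigma_s^{-1})S\xi=U(r,\sigma_r^{-1})U(\gamma,\psi_r(g))S\xi\\
&=T\big(e_r\ot x(\psi_r(g))\xi\big)=TX(r,g)(e_s\ot\xi).\qedhere
\end{align*}
\end{proof}

\subsection{Irreducible representations and fusion rules}

Let $x\in\irr(G_\gamma)$, $y\in\irr(G_\mu)$ and $r\in\Gamma$. Let $K_r\subset l^2(\gamma\cdot G)\ot l^2(\mu\cdot G)$ be spanned by the vectors $e_s\ot e_t$ with $st=r$; it is zero unless $r\in(\gamma\cdot G)(\mu\cdot G)$. The \emph{twisted tensor product} of \cite{FW21} acts on $K_r\ot H_x\ot H_y$ by
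$$(x\ot_ry)(g)=\sum_{\substack{s\in\gamma\cdot G,\ t\in\mu\cdot G\\st=r}}e_{s,s\cdot\alpha_t(g)}\ot e_{t,t\cdot g}\ot x\big(\psi^\gamma_s(\alpha_t(g))\big)\ot y\big(\psi^\mu_t(g)\big),\qquad g\in G_r.$$
On the other hand, (\ref{EqProduct}) shows that representations $U,V$ with entries in $\mathcal{A}$ satisfy
\begin{equation}\label{EqTensor}
(U\ot V)(r,g)=\sum_{st=r}U(s,\alpha_t(g))\ot V(t,g),\qquad\overline{U}(r,g)=\overline{U(r^{-1},\alpha_r(g))}.
\end{equation}
Up to the order of the tensor factors, $x\ot_ry$ is therefore the fibre of $\gamma(x)\ot\mu(y)$ at $r$. In particular it is a representation of $G_r$.

\begin{proposition}\label{PropIrr}
Let $\gamma,\mu,r\in\Gamma$, $x\in\irr(G_\gamma)$, $y\in\irr(G_\mu)$ and $z\in\irr(G_r)$.
\begin{enumerate}
\item $\gamma(x)$ is irreducible, and every class in $\irr(\GG)$ is of this form.
\item $r(z)\simeq\gamma(x)$ if and only if $r\in\gamma\cdot G$ and $z\simeq x\circ\psi^\gamma_r$.
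\item $\overline{\gamma(x)}\simeq\gamma^{-1}(\overline{x}\circ\alpha_{\gamma^{-1}})$.
\item $r(z)\subset\gamma(x)\ot\mu(y)$ if and only if $z\subset x\ot_ry$. In that case $r\in(\gamma\cdot G)(\mu\cdot G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)$. By Lemma \ref{LemRec}, $\morph(\gamma(x),\gamma(x))\simeq\morph(x,x)$ has dimension one. Any nonzero representation $U$ has a nonzero fibre, since $U(r,g)=U(r,1)U(r,g)$. By the lemma again, $U$ contains some $\gamma(x)$.

$(2)$--$(4)$. The lemma now says that $r(z)\subset U$ if and only if $z\subset U_r$. Apply this to $U=\gamma(x)$; to $U=\overline{\gamma(x)}$, whose fibre at $\gamma^{-1}$ is $\overline{x}\circ\alpha_{\gamma^{-1}}$ by (\ref{EqTensor}); and to $U=\gamma(x)\ot\mu(y)$.
\end{proof}

\section{Length functions}

A \emph{length function} on $\irr(\HH)$ is a map $l$ to $[0,\infty)$ with $l(\varepsilon)=0$, $l(\overline{x})=l(x)$, and $l(z)\leq l(x)+l(y)$ for $z\subset x\ot y$. For real $k\geq0$, let $\V_k(l)\subset C(\HH)$ be the span of the coefficients of all $x\in\irr(\HH)$ with $l(x)\leq k$. The three axioms give
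\begin{equation}\label{EqFilt}
1\in\V_0(l),\qquad\V_k(l)^*=\V_k(l),\qquad\V_k(l)\V_m(l)\subset\V_{k+m}(l).
\end{equation}
Length functions on the group $\Gamma$ are the special case $C(\HH)=C^*_r(\Gamma)$, $\irr(\HH)=\Gamma$. There $\V_k(l)$ is spanned by the left translations $\lambda_r$ with $l(r)\leq k$.

\begin{definition}[{\cite[Definition 4.1]{FW21}}]\label{DefMatched}
Length functions $l_\Gamma$ on $\Gamma$ and $l_G$ on $\irr(G)$ form a \emph{matched pair} if there are maps $l_\gamma:\irr(G_\gamma)\to[0,\infty)$, $\gamma\in\Gamma$, such that, for all $\gamma,\mu,\tau\in\Gamma$, $x\in\irr(G_\gamma)$, $y\in\irr(G_\mu)$ and $z\in\irr(G_\tau)$:
\begin{enumerate}[(i)]
\item $l_1=l_G$ and $l_\gamma(\varepsilon)=l_\Gamma(\gamma)$;
\item $l_\gamma(x)=l_r(x\circ\psi^\gamma_r)$ for $r\in\gamma\cdot G$;
\item $l_\gamma(x)=l_{\gamma^{-1}}(\overline{x}\circ\alpha_{\gamma^{-1}})$;
\item if $\tau\in(\gamma\cdot G)(\mu\cdot G)$ and $z\circ\psi^\tau_r\subset x\ot_ry$ for some $r\in\tau\cdot G$, then $l_\tau(z)\leq l_\gamma(x)+l_\mu(y)$.
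\end{enumerate}
\end{definition}

To a length function $l$ on $\irr(\GG)$ we attach the functions
$$l_\Gamma(\gamma)=l(\gamma(\varepsilon)),\qquad l_G(x)=l(1(x)),\qquad\widetilde{l}(\gamma(x))=l(\gamma(x))+l_\Gamma(\gamma)$$
on $\Gamma$, $\irr(G)$ and $\irr(\GG)$. By Proposition \ref{PropIrr}(2), $l_\Gamma$ is constant on orbits and $\widetilde{l}$ is well defined.

\begin{proposition}\label{PropLength}
Let $l$ be a length function on $\irr(\GG)$.
\begin{enumerate}
\item $l_\Gamma$ and $l_G$ are length functions. For $k\geq0$ one has $\V_k(l)\cap C(G)=\V_k(l_G)$, and $u_\gamma\in\V_k(l)$ if and only if $l_\Gamma(\gamma)\leq k$.
\item The pair $(l_\Gamma,l_G)$ is matched, and every matched pair comes from some $l$ in this way.
\item $\widetilde{l}$ is a length function.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)$. The representation $1(x)$ is just $x$, with its entries viewed in $C(\GG)$. So $l_G$ is a length function and $\V_k(l_G)\subset\V_k(l)$. For $\gamma\neq1$ we have $1\notin\gamma\cdot G$, so $E$ kills the coefficients of $\gamma(x)$. Hence $\V_k(l)\cap C(G)\subset E(\V_k(l))=\V_k(l_G)$.

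The unitary $u_\gamma$ is the sum of a row of the irreducible representation $\gamma(\varepsilon)=(u_rv_{rs})_{r,s\in\gamma\cdot G}$. By orthogonality of coefficients, it lies in $\V_k(l)$ exactly when $l_\Gamma(\gamma)\leq k$. Now (\ref{EqFilt}) shows that $l_\Gamma$ is a length function.

$(2)$. By Proposition \ref{PropIrr}(1),(2), the formula $l_\gamma(x)=l(\gamma(x))$ identifies arbitrary maps $l:\irr(\GG)\to[0,\infty)$ with families $(l_\gamma)$ satisfying (ii). By Proposition \ref{PropIrr}(3), condition (iii) says that $l$ is invariant under conjugation. By Proposition \ref{PropIrr}(2),(4), the hypothesis of (iv) is equivalent to $\tau(z)\subset\gamma(x)\ot\mu(y)$, so (iv) says that $l$ is subadditive. Finally, (i) says that $(l_\Gamma,l_G)$ is the pair attached to $l$, and it forces $l(\varepsilon)=0$.

$(3)$. Since $l_\Gamma$ is a length function which is constant on orbits, Proposition \ref{PropIrr}(3),(4) shows that $\gamma(x)\mapsto l_\Gamma(\gamma)$ is a length function. So is its sum with $l$.
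\end{proof}

The next lemma is the key to both theorems.

\begin{lemma}\label{LemKey}
For every length function $l$ on $\irr(\GG)$ and every $k\geq0$,
$$\V_k(\widetilde{l})\subset\bigoplus_{l_\Gamma(r)\leq k}u_r\V_k(l_G)\subset\V_{2k}(l),$$
the direct sum being algebraic.
\end{lemma}

\begin{proof}
Suppose that $l(\gamma(x))+l_\Gamma(\gamma)\leq k$. By (\ref{EqDef}), each entry of $\gamma(x)$ is of the form $u_rF$ with $r\in\gamma\cdot G$ and $F\in C(G)$. Then $l_\Gamma(r)=l_\Gamma(\gamma)\leq k$, and Proposition \ref{PropLength}(1) and (\ref{EqFilt}) give
$$F=u_r^*(u_rF)\in\V_{l_\Gamma(\gamma)+l(\gamma(x))}(l)\cap C(G)\subset\V_k(l_G).$$
This is the first inclusion. For the second, if $l_\Gamma(r)\leq k$ then $u_r\V_k(l_G)\subset\V_k(l)\V_k(l)\subset\V_{2k}(l)$.
\end{proof}

\section{Rapid decay and polynomial growth}

\subsection{Generalities}

Let $l$ be a length function on $\irr(\HH)$. For $k\in\N$, let $\mathcal{S}_k$ be the span of the coefficients of all $x$ with $k\leq l(x)<k+1$. Following \cite{Ve07}, $(\widehat{\HH},l)$ has
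\begin{itemize}
\item \emph{polynomial growth} if there is a polynomial $P$ with $\dim\mathcal{S}_k\leq P(k)$ for all $k$;
\item \emph{property $(RD)$} if there is a polynomial $P$ with $\Vert a\Vert\leq P(k)\Vert a\Vert_2$ for all $k$ and all $a\in\mathcal{S}_k$.
\end{itemize}
One says that $\widehat{\HH}$ has either property if it holds for some $l$. By the orthogonality relations, these are the definitions used in \cite{FW21}. Indeed, $\dim\mathcal{S}_k$ is the sum of $\dim(x)^2$ over $k\leq l(x)<k+1$, the elements of $\mathcal{S}_k$ are the Fourier transforms $a=\sum_x\dim(x)({\rm Tr}\ot\id)(x(f_x\ot1))$ of finite families $f_x\in\B(H_x)$ indexed by such $x$, and $\Vert a\Vert_2^2=\sum_x\dim(x){\rm Tr}(f_x^*f_x)$.

Consider the following elements of $[1,\infty]$:
$$d_l(k)=\dim\V_k(l),\qquad\rho_l(k)=\sup\{\Vert a\Vert:a\in\V_k(l),\ \Vert a\Vert_2\leq1\}.$$
We have $\mathcal{S}_k\subset\V_{k+1}(l)$, and $\V_k(l)$ lies in the orthogonal sum $\mathcal{S}_0\oplus\dots\oplus\mathcal{S}_k$. Hence polynomial growth means that $d_l$ is bounded by a polynomial on $\N$, and $(RD)$ means the same for $\rho_l$.

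\subsection{Polynomial growth for bicrossed products}

\begin{proof}[Proof of Theorem B]
Taking dimensions in Lemma \ref{LemKey} gives, for every length function $l$ on $\irr(\GG)$,
$$d_{\widetilde{l}}(k)\leq d_{l_\Gamma}(k)\,d_{l_G}(k)\leq d_l(2k).$$
If $(\widehat{\GG},l)$ has polynomial growth, the second inequality bounds $d_{l_\Gamma}$ and $d_{l_G}$ by a polynomial, and $(l_\Gamma,l_G)$ is matched by Proposition \ref{PropLength}. Conversely, by the same proposition, a matched pair with polynomial growth comes from some $l$. The first inequality then shows that $(\widehat{\GG},\widetilde{l})$ has polynomial growth.
\end{proof}

\subsection{Rapid decay for bicrossed products}

\begin{theorem}\label{ThmRD}
For every length function $l$ on $\irr(\GG)$ and every $k\geq0$:
\begin{enumerate}
\item $\rho_{\widetilde{l}}(k)\leq\rho_{l_\Gamma}(k)\,\rho_{l_G}(k)$;
\item $\rho_{l_\Gamma}(k)\leq\rho_l(k)$ and $\rho_{l_G}(k)\leq\rho_l(k)$.
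\end{enumerate}
\end{theorem}

\begin{proof}
$(1)$. We may assume that the right-hand side is finite. Let $a\in\V_k(\widetilde{l})$ and $b\in\mathcal{A}$, and define finitely supported functions on $\Gamma$ by $\xi(s)=\Vert a_s\Vert_\infty$ and $\eta(t)=\Vert b_t\Vert_2$. Then $\Vert\eta\Vert_2=\Vert b\Vert_2$. By Lemma \ref{LemKey}, $\xi$ is supported in $\{s:l_\Gamma(s)\leq k\}$ and each $a_s$ lies in $\V_k(l_G)$, so $\Vert\xi\Vert_2\leq\rho_{l_G}(k)\Vert a\Vert_2$. By (\ref{EqProduct}) we have $(ab)_r=\sum_{st=r}(a_s\circ\alpha_t)b_t$, whence $\Vert(ab)_r\Vert_2\leq(\xi*\eta)(r)$. Therefore
$$\Vert ab\Vert_2\leq\Vert\xi*\eta\Vert_2\leq\rho_{l_\Gamma}(k)\Vert\xi\Vert_2\Vert\eta\Vert_2\leq\rho_{l_\Gamma}(k)\,\rho_{l_G}(k)\Vert a\Vert_2\Vert b\Vert_2.$$
Since the Haar state is faithful and $\mathcal{A}$ is dense, this is the required bound on $\Vert a\Vert$.

$(2)$. The canonical embeddings of $C^*_r(\Gamma)$ and $C(G)$ into the reduced crossed product preserve both $\Vert\cdot\Vert$ and $\Vert\cdot\Vert_2$. By Proposition \ref{PropLength}(1), they send $\V_k(l_\Gamma)$ and $\V_k(l_G)$ into $\V_k(l)$.
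\end{proof}

\begin{proof}[Proof of Theorem A]
If $(\widehat{\GG},l)$ has $(RD)$, then so do $(\Gamma,l_\Gamma)$ and $(\widehat{G},l_G)$ by Theorem \ref{ThmRD}(2), and the pair $(l_\Gamma,l_G)$ is matched by Proposition \ref{PropLength}. Conversely, let $(l_\Gamma,l_G)$ be a matched pair for which both have $(RD)$. By Proposition \ref{PropLength} it comes from a length function $l$ on $\irr(\GG)$, and $\widetilde{l}$ is again a length function. By Theorem \ref{ThmRD}(1), $(\widehat{\GG},\widetilde{l})$ has $(RD)$.
\end{proof}

\end{document}
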